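\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\sphere}{\mathrm{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\HW}{\mathrm{HW}}
\newcommand{\bHW}{\overline{\mathrm{HW}}}
\newcommand{\Sq}{\mathsf{Sq}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\cd}{cd}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{The $\eta$-periodic motivic stable stems via Witt cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

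\begin{abstract}
We give a short proof of Ormsby and R\"ondigs's computation of the homotopy ring of the $\eta$-periodic motivic sphere spectrum over fields of characteristic not $2$ in which $-1$ is a sum of four squares. Working from the mod $2$ motivic Steenrod algebra, we show that the first $k$-invariant of this spectrum is a derivation of Witt cohomology none of whose powers vanish. The Hurewicz theorem then identifies the $4$-connective cover of the $\eta$-periodic sphere with its fourfold suspension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\sphere$ be the motivic sphere spectrum over a field $\kk$, and write $\pi_{m+n\alpha}$ for stable homotopy classes of maps out of $(S^1)^{\wedge m}\wedge\mathbb{G}_m^{\wedge n}$. No power of the Hopf map $\eta\in\pi_\alpha\sphere$ is zero. Inverting it gives the $\eta$-periodic sphere $\eta^{-1}\sphere$, and Morel showed that $\pi_0\eta^{-1}\sphere$ is the Witt ring $W(\kk)$.

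The higher groups were determined over $\mathbb{C}$ by Andrews and Miller \cite{AM}, confirming a conjecture of Guillou and Isaksen \cite{GIC}. Computations for the $2$-complete sphere followed over $\mathbb{R}$ \cite{GIR} and over $\QQ$ and its completions \cite{Wilson}, and R\"ondigs \cite{Ron} proved that $\pi_1$ and $\pi_2$ vanish. Ormsby and R\"ondigs \cite{OR} then obtained the following theorem for fields of finite cohomological dimension. The purpose of this note is to give a simpler proof of it.

\begin{mainthm}[see Theorem \ref{thm:main}]
Suppose that $\kk$ has characteristic different from $2$ and that $-1$ is a sum of four squares in $\kk$. Then there is an isomorphism of bigraded rings
\[
 \pi_\star\eta^{-1}\sphere\cong W(\kk)[\eta^{\pm1},\sigma,\mu]/(\sigma^2),
 \qquad |\sigma|=3+4\alpha,\quad|\mu|=4+5\alpha .
\]
Thus $\pi_{m+n\alpha}\eta^{-1}\sphere$ is $W(\kk)$ if $m\ge0$ and $m\equiv0,3\pmod 4$, and is zero for all other $m$.
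\end{mainthm}

Two proofs were known. The one in \cite{OR} runs the slice spectral sequence, using the slices of $\sphere$ and of connective Witt $K$-theory $\mathrm{kw}$, the Andrews--Miller theorem, and Wilson's computations. The other is a consequence of the fiber sequence $\eta^{-1}\sphere_{(2)}\to\mathrm{kw}_{(2)}\to\Sigma^4\mathrm{kw}_{(2)}$ of Bachmann and Hopkins \cite{BH}. Their result is more general, since it holds over every field of characteristic not $2$; in particular, it already removes the hypothesis on cohomological dimension. Its proof constructs Adams operations on Hermitian $K$-theory, establishes a completeness theorem for very effective spectra, computes the Witt homology of $\mathrm{kw}$, and follows the Adams operations through special linear cobordism.

We use none of these ingredients, and no case of the theorem is assumed. Let $\HW$ be the Witt cohomology spectrum, which is the bottom Postnikov layer of $\eta^{-1}\sphere$. The argument has three steps.
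\begin{enumerate}
\item The homotopy of $\HW\wedge\HW$ is computed by a complex with one generator in each of the degrees $0,4,5,8,9,\dots$. For reasons of weight, its lowest differential lies in the cube of the fundamental ideal of the prime field, and so is a multiple of $8$ (Section \ref{sec:complex}).
\item Over an algebraically closed field, the generator in degree $4$ comes from quaternionic projective space. This is one evaluation of a Milnor operation (Section \ref{sec:closed}).
\item If $8=0$ in $W(\kk)$, the first $k$-invariant of $\eta^{-1}\sphere$ is a derivation $P\colon\HW\to\Sigma^4\HW$. By (2) it sends the Borel class $b$ to $b^3$, so $P^nb=b^{2n+1}\ne0$. This determines the action of $P$ on the complex in (1) and gives $(\eta^{-1}\sphere)_{\ge4}\simeq\Sigma^4\eta^{-1}\sphere$ (Section \ref{sec:level}).
\end{enumerate}
What we quote is stated in Theorems \ref{thm:found}--\ref{thm:bachmann} and at the start of Section \ref{sec:closed}. It consists of Morel's theorems, the Milnor conjectures, the motivic Steenrod algebra, the cells of quaternionic projective space, and an effectivity and a conservativity theorem of Bachmann. Hermitian $K$-theory is used in the published proof of the effectivity theorem, which is also an input to \cite{BH}, but it does not occur below.

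Several ideas come from earlier work. From \cite{BH} we take the use of $\HW$-homology to detect equivalences, its computation by an $\eta$-Bockstein, and the device of iterating an operation on a characteristic class. The closest precedent for step (1) is due to Burghardt \cite{Bur}, who computed $\pi_\star(\HW\wedge\HW)$ from the Steenrod algebra over extensions of fields with $k^M_2=0$. The description of homology in Lemmas \ref{lem:free} and \ref{lem:bockstein} is essentially his, and he credits part of it also to Kylling; see \cite{FY} for the same Bockstein. Our contribution is the weight argument, which reaches all fields of level at most four, together with steps (2) and (3), which take the place of Adams operations.

\section{The $\eta$-Bockstein complex}\label{sec:complex}

This section bounds the size of $\HW\wedge\HW$. All fields have characteristic different from $2$, and base fields are perfect until Theorem \ref{thm:main}.

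We call $m$ the \emph{simplicial degree} and $n$ the \emph{weight} of $m+n\alpha$. Homotopy sheaves are written $\Pi_{m+n\alpha}$, while connectivity and the truncations $X_{\ge m}$, $X_{\le m}$ refer to the homotopy $t$-structure. Let $\ul W$ be the sheaf of Witt rings and $\ul I^j$ the $j$-th power of its fundamental ideal, with $\ul I^j=\ul W$ for $j\le0$. Put $H=H\FF_2$ and $H_\star=\pi_\star H$. A module over a ring spectrum is \emph{free} if it is a sum of bigraded suspensions of the ring.

\begin{theorem}[\cite{MorelIntro,MorelI,VoeMilnor,OVV}]\label{thm:found}
The sphere is connective, and $\HW:=(\eta^{-1}\sphere)_{\le0}$ has $\Pi_0\HW=\ul W$. There is a commutative ring spectrum $K$ in the heart with $\Pi_{n\alpha}K=\ul I^{-n}$, on which $\eta$ acts by the inclusions, and $\eta^{-1}K=\HW$. We have $H_\star=k^M_*(\kk)[\tau]$ with $|\tau|=1-\alpha$. Setting $\kappa=H_{\le0}$, there are ring maps $r$, $p$ and cofiber sequences
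\[
 \Sigma^\alpha K\xrightarrow{\eta}K\xrightarrow{r}\kappa\xrightarrow{\partial}\Sigma^{1+\alpha}K,
 \qquad
 \Sigma^{1-\alpha}H\xrightarrow{\tau}H\xrightarrow{p}\kappa .
\]
For a field $F$, the ideal $I^j(F)$ is zero when $j>\cd_2F$.
\end{theorem}

\begin{theorem}[\cite{VoeOps,VoeEM,HKO}]\label{thm:steenrod}
The spectrum $H\wedge H$ is a free $H$-module on the monomials $\prod_{i\ge0}\tau_i^{e_i}\prod_{i\ge1}\xi_i^{s_i}$ with $e_i\in\{0,1\}$, where $|\xi_i|=(2^i-1)(1+\alpha)$ and $|\tau_i|=1+|\xi_i|$ (with $\xi_0=1$). The Steenrod algebra is the $H_\star$-dual of $A=\pi_\star(H\wedge H)$, with $\Sq^1$ dual to $\tau_0$ and $\Sq^2$ dual to $\xi_1$. If $\kk$ is algebraically closed, then $A$ is a commutative Hopf algebra over $\FF_2[\tau]$ with
\[
 \tau_i^2=\tau\xi_{i+1},\qquad
 \Delta\xi_n=\sum_i\xi_{n-i}^{2^i}\otimes\xi_i,\qquad
 \Delta\tau_n=\tau_n\otimes1+\sum_i\xi_{n-i}^{2^i}\otimes\tau_i ,
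\]
and $\Sq^2(ab)=\Sq^2a\cdot b+a\cdot\Sq^2b+\tau\,\Sq^1a\cdot\Sq^1b$. The coaction on a first Chern class is $x\mapsto\sum_i x^{2^i}\otimes\xi_i$.
\end{theorem}

Let $\delta=r\partial$ be the $\eta$-Bockstein of $\kappa$, and let $E$ be the pullback $H\times_\kappa K$. It sits in cofiber sequences
\begin{equation}\label{eq:E}
 \Sigma^{1-\alpha}H\to E\to K,\qquad E\to H\xrightarrow{\partial p}\Sigma^{1+\alpha}K .
\end{equation}
Since $\pi_\alpha H=0$, the map $\eta$ acts as zero on $H$-modules. Hence $E$ is connective and $\eta^{-1}E=\HW$. All of these spectra are preserved by extension of the base field.

\begin{theorem}[Bachmann]\label{thm:bachmann}
\begin{enumerate}
\item[(a)] The spectrum $E$ is effective: it is the effective cover $H_W\ZZ$ of $K$ \cite[Theorem 17]{BacSlices}. By \eqref{eq:E}, $\Sigma^\alpha K$ is effective too.
\item[(b)] Let $\cd_2\kk<\infty$. Suppose that $\Phi$ is bounded below, that $\Sigma^{n\alpha}\Phi$ is effective for some $n$, and that the exponential characteristic of $\kk$ is invertible on $\Phi$. If $H\ZZ\wedge\Phi=0$, then $\Phi=0$ \cite[Conservativity Theorem I]{BacCons}.
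\end{enumerate}
\end{theorem}

Write $\Gamma_m=\Pi_m(\HW\wedge\HW)$. Here is the result we are aiming for.

\begin{theorem}\label{thm:complex}
If $\cd_2\kk<\infty$, then $\Gamma_*$ is the homology of a complex of free $\ul W$-modules with basis $t_n$, $u_n$ $(n\ge0)$, where
\[
 |t_n|=4n,\qquad|u_n|=4n+5,\qquad dt_n=0,\qquad du_n=w_nt_{n+1},\qquad w_n\in W(\kk).
\]
This description is compatible with extension of $\kk$, and $w_0\in8W(\kk)$.
\end{theorem}

We prepare for the proof by studying $E\wedge K$ modulo $\eta$.

\begin{lemma}\label{lem:free}
The $H$-module $E\wedge H$ is free, and $\pi_\star(E\wedge H)$ is the kernel of the map induced by $\delta p\wedge1$ on $A$. Consequently $(E\wedge K)/\eta=E\wedge\kappa$ is a free $\kappa$-module.
\end{lemma}

\begin{proof}
Let $H$ act through the right-hand factor. By Theorem \ref{thm:steenrod}, $\tau\wedge1$ is injective on $A$. So $\pi_\star(\kappa\wedge H)$ is a quotient of $A$ and has projective dimension at most one over $H_\star$. As $\eta$ acts as zero on $H$-modules, $r\wedge1$ and $\partial\wedge1$ split $\kappa\wedge H$ as $(K\wedge H)\vee\Sigma^{1+\alpha}(K\wedge H)$. Thus \eqref{eq:E} gives a short exact sequence
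\[
 0\to\pi_\star(E\wedge H)\to A\to\pi_\star(\Sigma^{1+\alpha}K\wedge H)\to0
\]
whose last term is a summand of $\pi_\star(\Sigma^{1+\alpha}\kappa\wedge H)$. This identifies the kernel and shows that it is projective. When graded by $m-n$, the algebra $H_\star$ is connected and $A$ is bounded below, so the kernel is free. Finally, $E\wedge H$ is obtained from free $H$-modules by cofibers and retracts. It is therefore cellular, and a basis of its homotopy groups exhibits it as a free module.
\end{proof}

\begin{lemma}\label{lem:bockstein}
Let $\kk$ be algebraically closed and put $\zeta=\tau_1+\xi_1\tau_0$. Then $V=\pi_\star(E\wedge\kappa)$ has the $\FF_2$-basis
\begin{equation}\label{eq:basis}
 \tau_0^a\,\zeta^e\,\xi_1^{2s_1}\prod_{i\ge2}\xi_i^{s_i}\tau_i^{e_i},\qquad 0\le a\le3,\quad e,e_i\in\{0,1\},\quad s_i\ge0 .
\end{equation}
The homology of $V$ with respect to $1\wedge\delta$ has as a basis the square-free monomials in $\tau_0^3\zeta,\tau_2,\tau_3,\dots$. No boundary contains the monomial $\tau_2$.
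\end{lemma}

\begin{proof}
The Steenrod algebra has no $\tau$-torsion, so the group $[H,\Sigma^{1+\alpha}\kappa]$ is spanned by $p\Sq^2$. The previous proof shows that $\delta p\neq0$. Hence $\delta p=p\Sq^2$.

Let $L$ and $R$ be the maps induced on $A$ by $\Sq^2\wedge1$ and $1\wedge\Sq^2$. Since $\Sq^2$ is its own conjugate, they are obtained by pairing $\Sq^2$ with the left and the right factor of the coproduct. This gives
\[
 L\xi_1=1,\quad L\tau_1=\tau_0,\qquad R\xi_i=\xi_{i-1}^2,\quad R\zeta=\tau_0,\quad R\xi_1^2=R\tau_i=0,
\]
and $L$ vanishes on the other $\xi_i$ and $\tau_i$.

By Lemma \ref{lem:free}, $B=\pi_\star(E\wedge H)$ is the set of $x\in A$ with $Lx\in\tau A$. Now $L$ is a derivation of $A/\tau$, so $B$ is a subalgebra. Let $z$ range over the monomials \eqref{eq:basis} with $a\le1$. The elements $z$ and $\xi_1z$ form an $\FF_2[\tau]$-basis of $A$, and modulo $\tau$ we have $Lz=0$ and $L(\xi_1z)=z$. So $B$ has the $\FF_2[\tau]$-basis consisting of the $z$ and the $\tau\xi_1z=\tau_0^2z$. This gives the stated basis of $V=B/\tau B$.

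The operations $1\wedge\Sq^1$ and $1\wedge\Sq^2$ preserve $B$. By the Cartan formula, $R$ therefore induces a derivation of $B/\tau B$, and this derivation is $1\wedge\delta$. Note that $\tau_0^4=\tau^2\xi_1^2$ lies in $\tau B$. As a complex, $V$ is thus the tensor product of the following pieces:
\begin{itemize}
\item the span of the $\tau_0^a\zeta^e$ with $\zeta\mapsto\tau_0$, whose homology is spanned by $1$ and $\tau_0^3\zeta$;
\item for each $i\ge2$, the span of the $\xi_{i-1}^{2s}\xi_i^{e}$ ($e\le1$) with $\xi_i\mapsto\xi_{i-1}^2$, whose homology is spanned by $1$;
\item for each $i\ge2$, the span of $1$ and $\tau_i$, with zero differential.
\end{itemize}
The remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
We build a complex over the prime field $\kk_0$, show that it computes $\Gamma_*$ over $\kk$, and then make it minimal.

\emph{The complex.} Work over $\kk_0$, and let a hat denote $\eta$-completion. The ring $\Lambda=\pi_\star\widehat K$ is concentrated in simplicial degree $0$, with $\Lambda_{n\alpha}=\lim_jI^{-n}/I^j$. The element $\eta$ is not a zero divisor in $\Lambda$. A homogeneous element is a unit exactly when it has degree $0$ and odd rank, so $\Lambda$ is a graded local ring with residue field $\FF_2$.

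Choose a basis of the free $\kappa$-module $E\wedge\kappa$. Over the algebraic closure it becomes a basis of $V$. So its elements have nonnegative simplicial degree and weight, and there are finitely many in each simplicial degree.

Put $M_0=(E\wedge K)^\wedge_\eta$. Suppose we have an $\eta$-complete $K$-module $M_m$ such that $M_m/\eta$ is free on the basis elements of simplicial degree at least $m$. The groups $\pi_\star(M_m/\eta^j)$ vanish in simplicial degrees below $m$, and the transition maps are onto in degree $m$. Hence $\pi_\star M_m$ also vanishes below degree $m$, and so the basis elements of degree $m$ lift to $\pi_\star M_m$. The lifts define a map $T_m\to M_m$ from a finite free $\widehat K$-module which, modulo $\eta$, is the inclusion of a summand. Let $M_{m+1}$ be its cofiber, and continue.

The composites $T_{m+1}\to M_{m+1}\to\Sigma T_m$ make the $C_m=\pi_\star T_m$ into a complex of finite free $\Lambda$-modules. Its differential is zero modulo $\eta$, so it equals $\eta d$ for a unique differential $d$ of degree $-1-\alpha$.

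\emph{Passage to $\kk$.} Extend scalars to $\kk$ and complete again, keeping the same notation. The sheaf $\ul I^j$ vanishes on the Nisnevich site of a smooth $\kk$-scheme $U$ once $j>\cd_2\kk+\dim U$. So $K$ is $\eta$-complete over $\kk$, and each $T_m$ becomes a finite free $K$-module. Since $U$ has Nisnevich cohomological dimension at most $\dim U$, the Milnor sequence gives $[\Sigma^{i+n\alpha}U_+,M_m]=0$ for $i<m-\dim U-1$. Thus $\operatorname{colim}M_m=0$. In other words, the fibers of the maps $M_0\to M_m$ form an exhaustive filtration of $M_0$ with layers $T_m$. In particular, $M_0$ is connective and $\Sigma^\alpha M_0$ is effective.

By Theorem \ref{thm:bachmann}(a), the same holds for $E\wedge K$. Let $\Phi$ be the fiber of the completion map $E\wedge K\to M_0$. As $\eta$ is invertible on $\Phi$ and zero on $H\ZZ$, we have $H\ZZ\wedge\Phi=0$. Odd integers are invertible on the $K$-module $\Phi$, because $I(\kk)$ is nilpotent. So $\Phi=0$ by Theorem \ref{thm:bachmann}(b).

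Each layer $T_m$ has homotopy sheaves in a single simplicial degree. Therefore $\Pi_\star(E\wedge K)$ is the homology of $(\Pi_\star K\otimes_\Lambda C,\eta d)$. Inverting $\eta$, we find that $\Gamma_*$ is the homology of $(\ul W\otimes_\Lambda C,d)$, where $\Lambda\to W(\kk)$ sends $\eta$ to $1$.

\emph{The minimal complex.} Over an algebraically closed field, $\pi_\star K=\FF_2[\eta]$. The complex $(\FF_2[\eta]\otimes_\Lambda C,\eta d)$ reduces modulo $\eta$ to $V$, and its Bockstein is the reduction of $d$. Hence $(\FF_2\otimes_\Lambda C,d)\cong(V,1\wedge\delta)$.

Whenever a matrix entry of $d$ is a unit, we can split a summand $\Lambda\xrightarrow{\cong}\Lambda$ off $(C,d)$. Doing so degree by degree writes $(C,d)$ as the sum of a contractible complex and a complex whose differential vanishes over $\FF_2$. The latter has a basis with the same bidegrees as a basis of the homology of $V$. The classes $\tau_i$ have simplicial degree $2^i$, and $\tau_0^3\zeta$ has simplicial degree $5$. By Lemma \ref{lem:bockstein}, there is thus one generator $t_n$ in each degree $4n$ and one generator $u_n$ in each degree $4n+5$. The only possible differentials are $du_n=w_nt_{n+1}$.

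Finally, $u_0$ has the bidegree $5+\alpha$ of $\tau_0^3\zeta$, and $t_1$ has the bidegree $4+3\alpha$ of $\tau_2$. Since $d$ has degree $-1-\alpha$,
\[
 w_0\in\Lambda_{-3\alpha}=\lim\nolimits_jI^3(\kk_0)/I^j(\kk_0).
\]
We have $I^3(\kk_0)=0$ if $\kk_0$ is finite, and $I^3(\QQ)$ is generated by $8$ \cite[Chapter IV]{MH}. So the image of $w_0$ in $W(\kk)$ is a multiple of $8$.
\end{proof}

\begin{remark}\label{rmk:detect}
Let $\kk$ be algebraically closed, so that $\Gamma_4(\kk)=\FF_2\{t_1\}$. A class in $\pi_{4+3\alpha}(E\wedge K)$ is represented by $\lambda t_1$, with $\lambda\in\FF_2$, plus a cycle of the contractible summand. Its reduction is then $\lambda\tau_2$ plus a boundary of $V$. So if the reduction contains the monomial $\tau_2$, the class maps to $t_1\in\Gamma_4(\kk)$.
\end{remark}

\section{A computation over algebraically closed fields}\label{sec:closed}

We now locate the class $t_1$ geometrically. In this section $\kk$ is algebraically closed, so $W(\kk)=\FF_2$. For a spectrum $X$, put $\HW_m(X)=\pi_m(X\wedge\HW)$ and $\HW^m(X)=[X,\Sigma^m\HW]$.

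Recall that $\HP^\ell$ is the variety of nondegenerate planes in a symplectic space of dimension $2\ell+2$. The spectrum $X=\Sigma^\infty_+\HP^\ell$ has a cell structure with one cell in each degree $2i+2i\alpha$, $0\le i\le\ell$. Its motivic cohomology is free on $1,c,\dots,c^\ell$, where $c$ is the second Chern class of the tautological bundle \cite{PW,RSO}. The cells have even simplicial degree, so $\HW_*(X)$ and $\HW^*(X)$ are dual vector spaces with one generator for each cell.

\begin{prop}\label{prop:detect}
For all large $\ell$ there is a class $b\in\HW^2(X)$ such that $\HW^*(X)=\FF_2[b]/(b^{\ell+1})$ and the induced map $b_*\colon\HW_6(X)\to\Gamma_4(\kk)$ is onto.
\end{prop}

\begin{proof}
We replace $X$ by a spectrum $D$ that has the same $\eta$-periodization but supports a nonzero Milnor operation.

Let $x,y$ be the hyperplane classes on $\PP^2\times\PP^4$, and let $\mathcal L=\mathcal O(1,1)$. On an affine Jouanolou torsor over $\PP^2\times\PP^4$, the bundle $\mathcal L$ is a summand of a trivial bundle. So the hyperbolic symplectic bundle $\mathcal L\oplus\mathcal L^{-1}$ is classified by a map to $\HP^\ell$ for large $\ell$, and $c$ pulls back to $-(x+y)^2$. Restricting to the stable summand $Y=\Sigma^\infty\PP^2\wedge\PP^4$ gives a cofiber sequence
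\[
 Y\xrightarrow{f}X\to D\xrightarrow{\gamma}\Sigma Y,\qquad f^*c=-2xy .
\]
Since $\PP^2$ is stably a suspension of the cone of $\eta$, we have $\eta^{-1}Y=0$. Thus $\HW_*(X)\cong\HW_*(D)$. The cells of $D$ have degrees $2i+2i\alpha$ and $(j+1)+j\alpha$, where $0\le i\le\ell$ and $2\le j\le6$.

The equation $f^*c=2\cdot(-xy)$ gives a map from this cofiber sequence to a suspension of $H\ZZ\xrightarrow{2}H\ZZ\to H\to\Sigma H\ZZ$. So $c$ modulo $2$ extends to a class $\tilde c\colon D\to\Sigma^{2+2\alpha}H$ with $\Sq^1\tilde c=\gamma^*(xy)$.

Let $q$ be the operation dual to $\xi_2$ and $Q_2$ the one dual to $\tau_2$. The coproduct formulas give $Q_2=q\Sq^1+\Sq^1q$. The class $q\tilde c$ has degree $5+5\alpha$, hence total degree $m+n=10$. It vanishes, because $H_\star$ lies in total degree $0$ and every cell of $D$ has total degree odd or divisible by $4$. Therefore
\begin{equation}\label{eq:Q2}
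 Q_2\tilde c=\gamma^*q(xy)=\gamma^*(x^4y+xy^4)=\gamma^*(xy^4).
\end{equation}

The obstruction to lifting $\tilde c$ to $E$ lies in $[D,\Sigma^{3+3\alpha}K]$. The only cell that can contribute has degree $3+2\alpha$, and it contributes $I(\kk)=0$. Choose a lift $\tilde b\colon D\to\Sigma^{2+2\alpha}E$, and let $b\colon X\to\Sigma^{2+2\alpha}K$ be the induced class. Then $b^i\neq0$ for $i\le\ell$, since $r(b^i)=p(c^i)\ne0$. The cell structure shows that $[X,\Sigma^{2i+2i\alpha}K]\to\HW^{2i}(X)$ is an isomorphism of groups of order two. Writing $b$ also for its image in $\HW^2(X)$, we get $\HW^*(X)=\FF_2[b]/(b^{\ell+1})$.

Let $e\in\pi_{6+6\alpha}(Y\wedge\kappa)$ be dual to $x^2y^4$, and consider $\partial e\in\pi_{5+5\alpha}(Y\wedge K)$. The group $\pi_{5+5\alpha}(X\wedge K)$ is zero by parity. So $\partial e=\gamma_*z$ for some $z\in\pi_{6+5\alpha}(D\wedge K)$. Using \eqref{eq:Q2} and $\delta p=p\Sq^2$, we compute the Kronecker pairing
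\[
 \langle Q_2\tilde c,\,rz\rangle=\langle xy^4,\,\delta e\rangle=\langle\Sq^2(xy^4),\,e\rangle=\langle x^2y^4,\,e\rangle=1 .
\]
The left side is the coefficient of $\tau_2$ in the reduction of $\tilde b_*z\in\pi_{4+3\alpha}(E\wedge K)$. (Conjugation does not affect this coefficient, since it fixes $\tau_2$ modulo decomposables.) By Remark \ref{rmk:detect}, $\tilde b_*z$ maps to $t_1$. As $\HW_6(X)\cong\HW_6(D)$, the proposition follows.
\end{proof}

\section{Fields of level at most four}\label{sec:level}

What remains is an argument with the Postnikov tower. Until Theorem \ref{thm:main}, assume that $\cd_2\kk<\infty$ and that $8=0$ in $W(\kk)$. Then $W(\kk)$ is a local ring, and $w_0=0$ in Theorem \ref{thm:complex}. So $\Gamma_1=\Gamma_2=\Gamma_3=0$, while $\Gamma_4$ and $\Gamma_5$ are free on $t_1$ and $u_0$. We identify $\Gamma_0$ with $\ul W$ by the unit.

Let $\bHW=\Sigma(\eta^{-1}\sphere)_{\ge1}$ be the cofiber of the unit $\iota\colon\eta^{-1}\sphere\to\HW$. It is $2$-connective, which yields the Hurewicz theorem: if $G$ is $\eta$-periodic and $m$-connective, then $\Pi_mG\cong\Pi_m(G\wedge\HW)$. Hence a bounded below $\eta$-periodic spectrum $G$ is exactly as connective as $G\wedge\HW$.

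The sheaf $\Pi_m(\bHW\wedge\HW)$ is $\Gamma_m$ for $m>0$ and is zero otherwise. It follows that $\bHW$ is $4$-connective with $\Pi_4\bHW=\ul W\{t_1\}$. The class $t_1$ thus identifies $\bHW_{\le4}$ with $\Sigma^4\HW$. Define
\[
 P\colon\HW\to\bHW\to\bHW_{\le4}\simeq\Sigma^4\HW ,
\]
and let $P_*\colon\Gamma_m\to\Gamma_{m-4}$ be the $\ul W$-linear map induced by $P\wedge1$. By construction, $P\iota=0$ and $P_*t_1=1$.

\begin{lemma}\label{lem:derivation}
The operation $P$ is a derivation. In particular, $P_*$ is a derivation of $\Gamma_*$.
\end{lemma}

\begin{proof}
Let $\phi$ be the multiplication of $\HW$, and put $\theta=P\phi-\phi(P\wedge1)-\phi(1\wedge P)$. This map vanishes on $\iota\wedge1$ and on $1\wedge\iota$. By the first fact, it factors through a map $\theta'$ defined on $\bHW\wedge\HW$. By the second, and since $\pi_{-3}\HW=0$, the restriction of $\theta'$ along $1\wedge\iota$ is zero. So $\theta$ factors through $\bHW\wedge\bHW$. This spectrum is $8$-connective and has no nonzero maps to $\Sigma^4\HW$.
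\end{proof}

\begin{prop}\label{prop:iso}
The map $P_*\colon\Gamma_m\to\Gamma_{m-4}$ is an isomorphism unless $m=0$ or $m=5$.
\end{prop}

\begin{proof}
Fix $n\ge1$. Extend scalars to the algebraic closure, and take $b$ as in Proposition \ref{prop:detect} with $\ell\ge2n+1$. For $e\in\HW_{4j+2}(X)$ we have
\[
 \langle P^jb,e\rangle=P_*^j(b_*e).
\]
Choosing $e$ with $b_*e=t_1$ shows that $Pb\ne0$, so $Pb=b^3$. By Lemma \ref{lem:derivation},
\[
 P^nb=1\cdot3\cdots(2n-1)\,b^{2n+1}=b^{2n+1}\ne0 .
\]
Hence $P_*^n$ is nonzero on $\Gamma_{4n}$, which is generated by $t_n$.

Back over $\kk$, this says that $P_*^nt_n\in W(\kk)$ has odd rank, so it is a unit. Applying $P_*^n$ to the relation $w_{n-1}t_n=0$ gives $w_{n-1}=0$. Since $n$ was arbitrary, $\Gamma_*$ is free on all the $t_n$ and $u_n$, and each $P_*^n\colon\Gamma_{4n}\to\Gamma_0$ is an isomorphism.

Next, $P_*u_0\in\Gamma_1=0$, so $P_*^n(u_0t_n)=u_0P_*^n(t_n)$ generates $\Gamma_5$. Thus $P_*^n\colon\Gamma_{4n+5}\to\Gamma_5$ is a surjection between free modules of rank one, and so it is also an isomorphism. The claim follows for $m=4n$ and $m=4n+5$ with $n\ge1$. For all other $m\ne0,5$, source and target are zero.
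\end{proof}

\begin{theorem}\label{thm:periodic}
We have $\Pi_1\eta^{-1}\sphere=\Pi_2\eta^{-1}\sphere=0$ and $\Pi_3\eta^{-1}\sphere\cong\ul W$. Moreover, there is an equivalence $\Sigma^4\eta^{-1}\sphere\simeq(\eta^{-1}\sphere)_{\ge4}$.
\end{theorem}

\begin{proof}
The first sentence restates what we found about $\bHW$. Put $G=(\eta^{-1}\sphere)_{\ge4}$, so that there is a cofiber sequence
\[
 \Sigma G\to\bHW\to\Sigma^4\HW .
\]
Smash it with $\HW$. By Proposition \ref{prop:iso}, the second map becomes surjective on homotopy sheaves, with kernel $\Gamma_5\cong\ul W$. So $\Pi_*(G\wedge\HW)$ is a single copy of $\ul W$ in degree $4$. By the Hurewicz theorem, a generator comes from a map $\Sigma^4\eta^{-1}\sphere\to G$. The cofiber of this map is bounded below and is killed by smashing with $\HW$, so it is zero.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\kk$ be any field of characteristic different from $2$ in which $-1$ is a sum of four squares. Then
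\[
 \pi_\star\eta^{-1}\sphere\cong W(\kk)[\eta^{\pm1},\sigma,\mu]/(\sigma^2)
\]
as bigraded rings, with $|\sigma|=3+4\alpha$ and $|\mu|=4+5\alpha$.
\end{theorem}

\begin{proof}
In positive characteristic, let $\kk'$ be the prime field. In characteristic $0$, write $-1=a_1^2+\dots+a_4^2$ and let $\kk'=\QQ(a_1,\dots,a_4)$. In both cases $\kk'$ is perfect, finitely generated and not formally real, so $\cd_2\kk'<\infty$ \cite{SerreGC,SerreCD}. The Pfister form $8\langle1\rangle$ is isotropic over $\kk'$, hence hyperbolic. So Theorem \ref{thm:periodic} applies over $\kk'$.

The field $\kk$ is a filtered colimit of smooth $\kk'$-algebras. By continuity, the homotopy groups over $\kk$ are the values at $\kk$ of the homotopy sheaves over $\kk'$. Thus $\pi_m\eta^{-1}\sphere$ is zero for $m<0$, and for $m=0,1,2,3$ it is
\[
 W(\kk),\qquad0,\qquad0,\qquad W(\kk)\{\sigma_0\}
\]
for some class $\sigma_0$. Let $\mu_0\in\pi_4\eta^{-1}\sphere$ be the composite $\Sigma^4\eta^{-1}\sphere\simeq(\eta^{-1}\sphere)_{\ge4}\to\eta^{-1}\sphere$. Multiplication by $\mu_0$ is an isomorphism $\pi_m\to\pi_{m+4}$ for every $m\ge0$. So $\pi_\star\eta^{-1}\sphere$ is free over $W(\kk)[\eta^{\pm1}]$ on the classes $\mu_0^n$ and $\sigma_0\mu_0^n$. Also $\sigma_0^2\in\pi_6\eta^{-1}\sphere=0$.

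Products in $\pi_\star\sphere$ commute up to the factor $(-1)^{mm'}\epsilon^{nn'}$, where $\epsilon\eta=\eta$ \cite{MorelIntro}. After inverting $\eta$, a sign can therefore arise only between two classes of odd simplicial degree, and such products are zero. So the ring is commutative, and $\sigma=\eta^4\sigma_0$ and $\mu=\eta^5\mu_0$ give the required presentation.
\end{proof}

\begin{remark}
Once $\cd_2\kk$ is finite, the bound on the level is used only to make the single coefficient $w_0$ vanish. The number $8=2^3$ records the weight $3$ of $\tau_2$. The higher coefficients $w_n$ never have to be computed, because the derivation $P$ forces them to vanish along with $w_0$.
\end{remark}

\end{document}
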